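\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\mathop{\mbox{\Large $\ast$}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Harmonic Density of Coherent Sets]{On the Harmonic Density of Coherent Sets of Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical length in the sup-norm version of Ingham's inequality. We show that if the trigonometric sums with frequencies in $\Lambda\subseteq\RR$ are controlled by their values on some compact set $K$, then they are controlled by their values on every interval longer than the measure of $K$. The critical length therefore equals Meyer's harmonic density, and we give a formula for it. For a set $E$ of integers, it is the infimum of $\sum_x|\mu(\{x\})|^2$ over the measures $\mu$ on the circle with $\widehat{\mu}=1$ on $E$. We then prove that the corresponding length for pure point measures is the Haar measure of the Bohr closure of $E$. Finally, we construct a set of zero harmonic density which is dense in the Bohr group. In particular, zero harmonic density does not imply zero discrete harmonic density.
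\end{abstract}

\maketitle

\section{Introduction}

A classical problem of harmonic analysis asks for how long a trigonometric sum
\begin{displaymath}
f(x)=\sum_{\lambda\in\Lambda}c_\lambda e^{2\pi i\lambda x}
\end{displaymath}
has to be observed before its size on the whole line is known. For the $L^2$ norm the answer is due to Beurling \cite{Beu} and Kahane \cite{Ka57,Ka62}, who sharpened an inequality of Ingham \cite{Ing}. If $\Lambda$ is uniformly discrete, then the infimum of the lengths of the intervals $I$ for which $\sum|c_\lambda|^2\leq C\int_I|f|^2$ is the upper uniform density $D^+(\Lambda)$. By Landau's theorem \cite{Lan}, no compact set of smaller measure can replace the interval.

In \cite{Ka57} Kahane also started the study of the same problem for the sup norm. A compact set $K$ is \textbf{associated} with $\Lambda$ if $\sup_\RR|f|\leq C\sup_K|f|$ for all such $f$, and $\Lambda$ is a \textbf{coherent set of frequencies} if it has an associated compact set. All sets of integers are coherent, and so are all Meyer sets \cite{Me72}. We refer to \cite{Me20} for a recent account. Two numbers compete for the role of $D^+(\Lambda)$. One is the \textbf{critical length} $\ell(\Lambda)$, the infimum of the lengths of the associated intervals. The other is Meyer's \textbf{harmonic density} $d_h(\Lambda)$, the infimum of the measures of all associated compact sets. One has $D^+\leq d_h\leq\ell$, but the first inequality can be strict, since the sup norm is sensitive to the arithmetic of $\Lambda$.

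These numbers are known for some special classes. Meyer showed that the harmonic density of a regular model set is its density \cite{Me72,Me73}. D\'echamps-Gondim proved that a Sidon set of integers is associated with every interval \cite{De72}, and she later related harmonic density to the geometry of spaces of continuous functions \cite{De87}. To our knowledge, no formula for $\ell$ or $d_h$ was known in general, even for sets of integers, and it was not known whether the two agree.

The case $\ell(E)=0$ has been studied on its own. In the terminology of Graham and Hare \cite{GH10,GH13}, such a set $E\subseteq\ZZ$ has \textbf{zero harmonic density}. This means that on $E$, the Fourier coefficients of any measure are also those of a measure carried by an arbitrarily short arc. If the same holds within the class of pure point measures, then $E$ has \textbf{zero discrete harmonic density}. The basic questions about these two classes, see \cite{GH10} and \cite[Chapter~10]{GH13}, are whether they coincide, whether they are closed under finite unions, and how large their members can be in $\ZZ$ and in the Bohr group. Finite unions of $I_0$ sets have zero discrete harmonic density \cite{GH10}, and the recent paper \cite{Can} shows that zero harmonic density implies zero density.

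\smallskip

In this paper we compute the critical length of every coherent subset of $\RR$. For $X\subseteq\RR$, let $w(X)$ be the infimum of $\sum_x|\mu(\{x\})|^2$ over all finite measures with $\widehat\mu=1$ on $X$. We prove in Theorem~\ref{main} that
\begin{equation}\label{intro1}
\ell(\Lambda)=d_h(\Lambda)=\frac{w(\Lambda+[0,\eta])}{\eta}
\end{equation}
for all sufficiently small $\eta>0$. So intervals are optimal for the sup norm, as they are for the $L^2$ norm. For $E\subseteq\ZZ$ the formula becomes (Theorem~\ref{integers})
\begin{equation}\label{intro2}
\ell(E)=\inf\Bigl\{\sum_{x\in\TT}|\mu(\{x\})|^2:\mu\in M(\TT),\ \widehat\mu=1\text{ on }E\Bigr\}\,.
\end{equation}
For instance, if a continuous measure has all its Fourier coefficients on $E$ equal to $1$, then $E$ is associated with every interval.

Next, we show in Theorem~\ref{discrete} that the critical length for pure point measures is exactly the Haar measure of the Bohr closure of $E$. In Theorem~\ref{dense} we construct a continuous measure whose coefficients equal $1$ on a Bohr dense set. Together with \eqref{intro2}, these results answer the above questions for the integers. Both classes are closed under finite unions, and they are different. The sets of zero discrete harmonic density are those whose Bohr closure is a null set, while a set of zero harmonic density can be Bohr dense. Theorem~\ref{summary} gathers these statements.

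\smallskip

Let us outline the proof of \eqref{intro1}. The pure point parts of the measures whose transforms vanish on $X$ define a closed subset of the Bohr group, and $w(X)$ is its Haar measure. Landau's theorem, applied along each orbit of $\RR$ in the Bohr group, gives the lower bound for $d_h$.

The upper bound is the main step. We start from a measure $\mu$ with $\widehat\mu=1$ near $\Lambda$. We split $\Lambda$ into $N$ classes, each close to an arithmetic progression, and fold $\mu$ onto an interval of length $h\asymp1/N$, once for each class. This gives measures $\alpha_k$ such that the transform of
\begin{displaymath}
\tau=(\delta_0-\alpha_0)*\dots*(\delta_0-\alpha_{N-1})
\end{displaymath}
vanishes on $\Lambda$. We then expand $\tau$ according to the Lebesgue decomposition of $\mu$. A product of too many pure point factors nearly vanishes, because the transform of $\mu_{\pp}$ lives on a small Bohr set. A product of many continuous factors is small by Parseval's identity. Hence, up to an error which is smaller than any prescribed exponential in $N$, the measure $\tau$ lives on an interval of the right length. Division by $\tau$ costs only a fixed exponential, and it moves any point mass onto this interval.

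The last step is a balayage in the sense of Beurling \cite{Beu}. The device of fixing an auxiliary measure which equals $1$ on $\Lambda$, and then separating spectral types, is used for Meyer sets in \cite{Str}. There the auxiliary measure has a pure point transform. Here a continuous part has to be allowed, as Theorem~\ref{dense} shows.

\section{Definitions and Notations}

We write $e(x)=e^{2\pi ix}$, $e_t(x)=e(tx)$ and $\TT=\RR/\ZZ$. The Lebesgue measure of $K$ is $|K|$. We denote by $M(\RR)$ the convolution algebra of finite complex measures, with the total variation norm, and by $M(J)$ the subspace of measures concentrated on $J$. We use the convention
\begin{displaymath}
\widehat\mu(t)=\int e(tx)\dd\mu(x)\,,
\end{displaymath}
also on $\TT$. Thus $\widehat{e_s\mu}(t)=\widehat\mu(t+s)$ and $e_s(\mu*\nu)=(e_s\mu)*(e_s\nu)$. The pure point and continuous parts of $\mu$ are $\mu_{\pp}$ and $\mu_{\rm c}$. By Wiener's theorem, $\sum_x|\mu(\{x\})|^2$ is the mean value of $|\widehat\mu|^2$, both on $\RR$ and on $\TT$. The upper uniform density of $\Lambda\subseteq\RR$ is
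\begin{displaymath}
D^+(\Lambda)=\lim_{T\to\infty}\,\sup_{x\in\RR}\frac{\#(\Lambda\cap[x,x+T))}{T}\,.
\end{displaymath}

\begin{definition}
Let $\cT_\Lambda$ be the linear span of $\{e_\lambda:\lambda\in\Lambda\}$. A compact set $K\subset\RR$ is \textbf{associated with $\Lambda$, with constant $C\geq1$}, if
\begin{displaymath}
\|f\|_\infty\leq C\sup_{K}|f|\qquad\text{for all }f\in\cT_\Lambda\,.
\end{displaymath}
The set $\Lambda$ is \textbf{coherent} if such a $K$ exists. In this case $d_h(\Lambda)$ is the infimum of $|K|$ over all associated compact sets, and $\ell(\Lambda)$ is the infimum over all associated intervals.
\end{definition}

\begin{remark}\label{basic}
Let $K$ be associated with $\Lambda$, with constant $C$.
\begin{itemize}
\item[(i)] Every translate of $K$ is associated with $\Lambda$, with the same constant.
\item[(ii)] Taking $f=e_\lambda-e_{\lambda'}$ shows that $\Lambda$ is uniformly discrete.
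\item[(iii)] By the Hahn--Banach theorem, for each $x\in\RR$ there is $\nu_x\in M(K)$ with $\|\nu_x\|\leq C$ and $\widehat{\nu_x}(\lambda)=e(\lambda x)$ for all $\lambda\in\Lambda$.
\end{itemize}
\end{remark}

We need Landau's theorem in the following form.

\begin{theorem}\cite{Lan}\label{landau}
Let $\Lambda\subset\RR$ be uniformly discrete and let $S$ be a finite union of bounded intervals. If $\sum|c_\lambda|^2\leq C\int_S|f|^2$ for all $f=\sum c_\lambda e_\lambda\in\cT_\Lambda$, then $D^+(\Lambda)\leq|S|$.
\end{theorem}

It has a well known consequence for the sup norm.

\begin{corollary}\label{density}
If $K$ is associated with $\Lambda$, then $D^+(\Lambda)\leq|K|$.
\end{corollary}
\begin{proof}
For $f=\sum c_\lambda e_\lambda\in\cT_\Lambda$ we have $f(x+s)=\int f(y+s)\dd\nu_x(y)$. Hence
\begin{displaymath}
\int_x^{x+\epsilon}|f|^2\leq C^2\int_{K+[0,\epsilon]}|f|^2\,.
\end{displaymath}
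The mean of the left side over $x\in\RR$ is $\epsilon\sum|c_\lambda|^2$. Theorem~\ref{landau} gives $D^+(\Lambda)\leq|K+[0,\epsilon]|$, and we let $\epsilon\to0$.
\end{proof}

Next, we recall some facts about the Bohr compactification, see \cite{Rud}. The group $b\RR$ consists of all characters $\xi$ of the discrete group $\RR$. We write it additively and identify $t\in\RR$ with $e_t$, so that $(\xi+t)(x)=\xi(x)e(tx)$. Its Haar probability measure is $m$. For $\mu\in M(\RR)$ put
\begin{displaymath}
\mu^\flat(\xi)=\sum_{x}\mu(\{x\})\,\xi(x)\qquad(\xi\in b\RR)\,.
\end{displaymath}
This is the continuous extension of $\widehat{\mu_{\pp}}$. As the continuous measures form an ideal, $\mu\mapsto\mu^\flat$ is an algebra homomorphism of $M(\RR)$ onto the Fourier algebra $A(b\RR)$. Moreover, $\int|\mu^\flat|^2\dd m=\sum_x|\mu(\{x\})|^2$.

The algebra $A(b\RR)$ is regular. If $Q$ is compact and $U\supseteq Q$ is open, then some $u\in A(b\RR)$ with $0\leq u\leq1$ equals $1$ near $Q$ and has support in $U$. As in any regular semisimple unital Banach algebra, an ideal of $A(b\RR)$ contains every element which vanishes near the common zero set of the ideal. The same facts hold for $b\ZZ$, the group of characters of the discrete group $\TT$. Its Haar measure is also denoted by $m$, and the closure of $E\subseteq\ZZ$ in $b\ZZ$ by $\overline E$.

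\begin{lemma}\label{visits}
\begin{itemize}
\item[(i)] Let $Q\subseteq b\RR$ be compact and $c>m(Q)$. Then $D^+(Q\cap\eta\ZZ)\leq c/\eta$ for all but countably many $\eta>0$.
\item[(ii)] If $Q\subseteq b\ZZ$ is compact, then $D^+(Q\cap\ZZ)\leq m(Q)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Urysohn's lemma and the Stone--Weierstrass theorem, there is a real finite sum $P(\xi)=\sum_xb_x\xi(x)$ with $P\geq1_Q$ and $b_0<c$. Exclude those $\eta$ for which $\eta x\in\ZZ$ for some $x\neq0$ with $b_x\neq0$. For any other $\eta$, the averages of $P$ over $n$ consecutive points of $\eta\ZZ$ tend uniformly to $b_0$.

(ii) The same argument applies with $\eta=1$, since $e(x)\neq1$ for every nonzero $x\in\TT$.
\end{proof}

\begin{definition}
For $X\subseteq\RR$ we set
\begin{align*}
w(X)&=\inf\Bigl\{\sum_x|\mu(\{x\})|^2:\mu\in M(\RR),\ \widehat\mu=1\text{ on }X\Bigr\}\,,\\
H(X)&=\bigl\{\xi\in b\RR:\sigma^\flat(\xi)=0\text{ for all }\sigma\in M(\RR)\text{ with }\widehat\sigma=0\text{ on }X\bigr\}\,.
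\end{align*}
We call the compact set $H(X)$ the \textbf{hull} of $X$. For $E\subseteq\ZZ$, we denote by $w_\TT(E)$ the right side of \eqref{intro2}.
\end{definition}

Note that $H(X)$ is contained in the Bohr closure of $X$, but need not contain $X$. For example, the hull of a bounded set is empty.

\section{A Thickening Lemma for coherent sets}

Here we pass from a coherent set to a uniform neighbourhood of it. The argument goes back to Meyer \cite[Chapter~IV]{Me72}, and we include it in the form we need.

\begin{lemma}[Thickening Lemma]\label{thick}
Let $K\subseteq[-R,R]$, $R>0$, be associated with $\Lambda$, with constant $C$. Put $r_0=1/(4\pi RC)$.
\begin{itemize}
\item[(i)] There is $\beta\in M(\RR)$ with $\widehat\beta(\lambda+v)=v$ for all $\lambda\in\Lambda$ and $|v|\leq r_0$.
\item[(ii)] Let $\sigma\in M(\RR)$ satisfy $\widehat\sigma=0$ on $\Lambda$, and let $\epsilon>0$. Then there are $r>0$ and $\sigma'\in M(\RR)$ with $\|\sigma-\sigma'\|<\epsilon$ and $\widehat{\sigma'}=0$ on $\Lambda+[-r,r]$.
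\end{itemize}
\end{lemma}
\begin{proof}
For $0<r\leq r_0$, consider the finite sums
\begin{displaymath}
F(x,y)=\sum_{\lambda\in\Lambda}e(\lambda x)\int g_\lambda(v)e(vy)\dd v\,,\qquad g_\lambda\in C_{\rm c}((-r,r))\,.
\end{displaymath}
Let $V_r\subset C_0(\RR)$ be the space of the corresponding functions $f(x)=F(x,x)$. Put $A=\sup|F|$. Bernstein's inequality gives $|\partial_yF|\leq2\pi rA$. For fixed $y$ we have $F(\cdot,y)\in\cT_\Lambda$, and $|F(x,y)|\leq\|f\|_\infty+2\pi rRA$ for $x\in K+y$. Since $K+y$ is associated with $\Lambda$, we get $A\leq C\|f\|_\infty+A/2$. Therefore
\begin{equation}\label{twovar}
|F|\leq2C\|f\|_\infty\,,\qquad|\partial_yF|\leq4\pi rC\|f\|_\infty\,.
\end{equation}
In particular, $f$ determines $F$.

\textbf{(i)} By \eqref{twovar}, the functional $f\mapsto(2\pi i)^{-1}\partial_yF(0,0)$ is bounded on $V_{r_0}$. So it is given by some $\beta\in M(\RR)$. Taking a sum with a single term, we obtain $\int g(v)\widehat\beta(\lambda+v)\dd v=\int g(v)v\dd v$ for all $g\in C_{\rm c}((-r_0,r_0))$. This proves (i).

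\textbf{(ii)} We have $\int F(x,0)\dd\sigma(x)=0$. Hence, by \eqref{twovar}, all $f\in V_r$ satisfy
\begin{displaymath}
\Bigl|\int f\dd\sigma\Bigr|\leq\int|F(x,x)-F(x,0)|\dd|\sigma|(x)\leq4C\|f\|_\infty\int\min(1,\pi r|x|)\dd|\sigma|(x)\,.
\end{displaymath}
The last integral tends to $0$ with $r$. So, for small $r$, there is $\rho\in M(\RR)$ with $\|\rho\|<\epsilon$ which agrees with $\sigma$ on $V_r$. Take $\sigma'=\sigma-\rho$.
\end{proof}

\section{On the hull of a set of frequencies}

In this section we prove the lower bound in \eqref{intro1}. We first identify $w$ with the measure of the hull.

\begin{lemma}\label{hull}
Let $X,Y\subseteq\RR$ and $t\in\RR$.
\begin{itemize}
\item[(i)] $H(X\cup Y)=H(X)\cup H(Y)$ and $H(X+t)=H(X)+t$.
\item[(ii)] For each open $U\supseteq H(X)$ there is $\mu\in M(\RR)$ with $\widehat\mu=1$ on $X$, $0\leq\mu^\flat\leq1$ and $\supp\mu^\flat\subseteq U$.
\item[(iii)] $w(X)=m(H(X))$.
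\end{itemize}
\end{lemma}
\begin{proof}
(i) Clearly $H(X)$ increases with $X$. If $\sigma_1$ shows that $\xi\notin H(X)$ and $\sigma_2$ shows that $\xi\notin H(Y)$, then $\sigma_1*\sigma_2$ shows that $\xi\notin H(X\cup Y)$. The second identity follows from $(e_t\sigma)^\flat(\xi)=\sigma^\flat(\xi+t)$.

(ii) The set $\{\sigma^\flat:\widehat\sigma=0\text{ on }X\}$ is an ideal of $A(b\RR)$ with zero set $H(X)$. Choose $u\in A(b\RR)$ with $0\leq u\leq1$, equal to $1$ near $H(X)$ and supported in $U$. Then $1-u=\sigma^\flat$ for some $\sigma$ with $\widehat\sigma=0$ on $X$. Take $\mu=\delta_0-\sigma$.

(iii) If $\widehat\mu=1$ on $X$, then $(\delta_0-\mu)^\flat=0$ on $H(X)$, and so $\int|\mu^\flat|^2\dd m\geq m(H(X))$. The opposite inequality follows from (ii) and the outer regularity of $m$.
\end{proof}

The next statement allows the measures $\nu_x$ to have a continuous part outside $K$. This will be used in Corollary~\ref{c0}.

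\begin{proposition}\label{lower}
Let $\Lambda$ be coherent, $K$ compact and $C\geq1$. Assume that for each $x\in\RR$ there is $\nu_x\in M(\RR)$ such that $\widehat{\nu_x}(\lambda)=e(\lambda x)$ on $\Lambda$, and $(\nu_x)_{\pp}$ is concentrated on $K$ and has norm at most $C$. Then
\begin{displaymath}
w(\Lambda+[0,\eta])\leq\eta|K|\qquad\text{for all }\eta>0\,.
\end{displaymath}
In particular, $w(\Lambda+[0,\eta])\leq\eta\,d_h(\Lambda)$.
\end{proposition}
\begin{proof}
Put $Z=H(\Lambda)+[0,\eta]$. We first show that
\begin{equation}\label{tube}
H(\Lambda+[0,\eta])\subseteq Z\,.
\end{equation}
Let $\xi\notin Z$ and $s\in[0,\eta]$. There is $\sigma$ with $\widehat\sigma=0$ on $\Lambda$ and $\sigma^\flat(\xi-s)\neq0$. Lemma~\ref{thick}(ii), with $\epsilon=|\sigma^\flat(\xi-s)|$, gives $r>0$ such that $\xi-s\notin H(\Lambda+[-r,r])$. Thus $\xi\notin H(\Lambda+[s-r,s+r])$. Finitely many of these intervals cover $[0,\eta]$, so \eqref{tube} follows from Lemma~\ref{hull}(i).

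Now fix $\xi\in b\RR$ and let $\Lambda_\xi=\{t\in\RR:\xi+t\in H(\Lambda)\}$. For $t\in\Lambda_\xi$ we have $(\delta_x-\nu_x)^\flat(\xi+t)=0$. By linearity,
\begin{equation}\label{twist}
\xi(x)f(x)=\sum_{y\in K}\nu_x(\{y\})\,\xi(y)f(y)\qquad(f\in\cT_{\Lambda_\xi},\ x\in\RR)\,.
\end{equation}
So $K$ is associated with $\Lambda_\xi$, and $D^+(\Lambda_\xi)\leq|K|$ by Corollary~\ref{density}. Since $\{t:\xi+t\in Z\}=\Lambda_\xi+[0,\eta]$, the invariance of $m$ and Fubini's theorem give
\begin{displaymath}
m(Z)=\int\frac{|(\Lambda_\xi+[0,\eta])\cap[0,n]|}{n}\dd m(\xi)\qquad(n\geq1)\,.
\end{displaymath}
The integrand is at most $1$, and its upper limit as $n\to\infty$ is at most $\eta|K|$. By Fatou's lemma, $m(Z)\leq\eta|K|$. We conclude by \eqref{tube} and Lemma~\ref{hull}(iii). The last claim follows from Remark~\ref{basic}(iii).
\end{proof}

\section{A Sweeping Lemma}

This section contains the main construction. We start with the estimate which will control the continuous part.

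\begin{lemma}\label{product}
Let $\sigma_0,\dots,\sigma_{N-1}\in M(\RR)$ satisfy $\sum_j\|\sigma_j\|\leq A$ and $\|\sigma_j\|\leq\epsilon$ for all $j$. Put $c_k=\sum_je(jk/N)\sigma_j$. Then, for all $S\subseteq\{0,\dots,N-1\}$,
\begin{displaymath}
\Bigl\|\conv_{k\in S}c_k\Bigr\|\leq3^N(\epsilon A)^{\#S/2}\,.
\end{displaymath}
\end{lemma}
\begin{proof}
We may assume $s=\#S\geq1$. The polynomial
\begin{displaymath}
P(X)=\prod_{k\in S}\sum_{j=0}^{N-1}e(jk/N)X_j=\sum_\gamma a_\gamma X^\gamma
\end{displaymath}
is homogeneous of degree $s$, so it has at most $\binom{N+s-1}{s}\leq4^N$ monomials. Put $y_j=\|\sigma_j\|$. If $|X_j|=y_j$ for all $j$, then Parseval's identity on $\ZZ/N\ZZ$ gives
\begin{displaymath}
\sum_{k=0}^{N-1}\Bigl|\sum_je(jk/N)X_j\Bigr|^2=N\sum_jy_j^2\leq N\epsilon A\,.
\end{displaymath}
By the inequality between the arithmetic and geometric means, and since $(N/s)^s\leq\binom Ns\leq2^N$, we get $|P(X)|^2\leq2^N(\epsilon A)^s$. Averaging over the arguments of the $X_j$ yields $\sum_\gamma|a_\gamma|^2y^{2\gamma}\leq2^N(\epsilon A)^s$. Convolution is commutative, so the Cauchy--Schwarz inequality gives
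\begin{displaymath}
\Bigl\|\conv_{k\in S}c_k\Bigr\|\leq\sum_\gamma|a_\gamma|y^\gamma\leq2^N2^{N/2}(\epsilon A)^{s/2}\leq3^N(\epsilon A)^{s/2}\,.\qedhere
\end{displaymath}
\end{proof}

\begin{lemma}[Sweeping Lemma]\label{sweep}
Let $\Lambda\subseteq\RR$, $\eta,b>0$ and $\mu,\beta\in M(\RR)$ satisfy the following two conditions:
\begin{itemize}
\item[(a)] for each $\lambda\in\Lambda$ there is $t\in\eta\ZZ$ with $\widehat\mu(t)=1$ and $\widehat\beta(t)=t-\lambda$;
\item[(b)] the set $\Delta=\{t\in\eta\ZZ:\widehat{\mu_{\pp}}(t)\neq0\}$ satisfies $D^+(\Delta)<b$.
\end{itemize}
Then, for all $L,\kappa>0$, there is a constant $C_1$ with the following property. For each $d\in(0,L]$ there is $\nu\in M(\RR)$ such that
\begin{displaymath}
\widehat\nu=1\text{ on }\Lambda\,,\qquad\|\nu\|\leq C_1\,,\qquad|\nu|\bigl(\RR\setminus[d,d+b]\bigr)\leq\kappa\,.
\end{displaymath}
If $\mu$ and $\beta$ are pure point, then $\nu$ can be taken pure point.
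\end{lemma}
\begin{proof}
\textbf{Step 1: the parameters.} By (b), there are integers $n\geq1$ and $q\geq0$ with $q/(\eta n)<b$, such that at most $q$ of any $n$ consecutive points of $\eta\ZZ$ lie in $\Delta$. Fix $\delta>0$ with
\begin{equation}\label{delta}
(1+\delta)\frac{q}{\eta n}+\frac{3\delta}{2\eta}\leq b\,.
\end{equation}
Put $A=\|\mu\|+1$ and $B=2(2A)^{2L\eta}$. Choose $0<\epsilon<\min\{\delta,1/(2n)\}$ so small that
\begin{equation}\label{eps}
\epsilon_1:=\max\bigl\{(\epsilon A)^{1/2},\,2\epsilon,\,(2nA^n\epsilon)^{1/n}\bigr\}\quad\text{satisfies}\quad12AB\epsilon_1^{\,\delta}\leq\tfrac12\,.
\end{equation}
Choose a finite set $F$ such that the restriction $\mu_F$ of $\mu$ to $F$ satisfies $\|\mu_{\pp}-\mu_F\|\leq\epsilon$.

By Dirichlet's theorem, there are arbitrarily large multiples $N$ of $n$ such that $N\eta x$ is within $\epsilon$ of an integer for all $x\in F$. We take such an $N$. It will be assumed large, in terms of the data fixed so far, finitely many times below. Put
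\begin{displaymath}
h=\frac1{N\eta}\,,\qquad J=\Bigl[\frac h2,\frac{3h}2\Bigr)\,.
\end{displaymath}
Write each $x\in\RR$ as $x=j(x)h+r(x)$, with $j(x)\in\ZZ$ and $r(x)\in J$. Then
\begin{equation}\label{near}
|r(x)-h|\leq\epsilon h\qquad(x\in F)\,.
\end{equation}

\textbf{Step 2: folding.} For $0\leq k<N$ and $\rho\in M(\RR)$, let $T_k\rho\in M(J)$ be the image under $r$ of the measure $e(kj(\cdot)/N)\rho$. Then $\|T_k\rho\|\leq\|\rho\|$. If $t\in k\eta+N\eta\ZZ$, then $e(tx)=e(kj(x)/N)e(tr(x))$. Hence
\begin{equation}\label{fold}
\widehat{T_k\rho}=\widehat\rho\quad\text{on }k\eta+N\eta\ZZ\,.
\end{equation}
To pass from $\eta\ZZ$ to $\Lambda$, define $\cR:M(J)\to M(\RR)$ by
\begin{displaymath}
\cR\rho=\sum_{l\geq1}\frac{(-2\pi i)^l}{l!}\,\beta^{*l}*(x^l\rho)\,.
\end{displaymath}
Its norm is at most $\exp(3\pi h\|\beta\|)-1$, which tends to $0$ as $N\to\infty$. So, for large $N$, the Neumann series defines
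\begin{displaymath}
\alpha_k=({\rm Id}+T_k\cR)^{-1}T_k\mu\in M(J)\,,\quad\text{and}\quad\|\alpha_k-T_k\mu\|\leq\epsilon\,.
\end{displaymath}
In particular, $\|\alpha_k\|\leq A$.

Let $\lambda\in\Lambda$, take $t$ as in (a), and choose $k$ with $t\in k\eta+N\eta\ZZ$. Expand the second factor of $e(\lambda x)=e(tx)e(-\widehat\beta(t)x)$ in a power series. Using \eqref{fold} twice, we get
\begin{displaymath}
\widehat{\alpha_k}(\lambda)=\widehat{\alpha_k}(t)+\widehat{\cR\alpha_k}(t)=\widehat{\alpha_k}(t)+\widehat{T_k\cR\alpha_k}(t)=\widehat{T_k\mu}(t)=\widehat\mu(t)=1\,.
\end{displaymath}
Therefore the measure
\begin{displaymath}
\tau=\conv_{k=0}^{N-1}(\delta_0-\alpha_k)
\end{displaymath}
satisfies $\widehat\tau=0$ on $\Lambda$. Finally, write
\begin{displaymath}
\alpha_k=p_k+c_k+z_k\,,\qquad p_k=T_k\mu_F\,,\quad c_k=T_k\mu_{\rm c}\,.
\end{displaymath}
All three measures lie in $M(J)$, and we have $\|p_k\|\leq A$ and $\|z_k\|\leq2\epsilon\leq\epsilon_1$.

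\textbf{Step 3: the continuous factors.} For $0\leq j<N$, the set $W_j=\{x:j(x)\equiv j\bmod N\}$ is the preimage of an arc of length $h$ in the circle $\RR/\eta^{-1}\ZZ$. The image of $|\mu_{\rm c}|$ on this circle is a continuous measure which does not depend on $N$. Hence $|\mu_{\rm c}|(W_j)\leq\epsilon$ for all $j$ when $N$ is large. Let $\sigma_j$ be the image of $1_{W_j}\mu_{\rm c}$ under $r$. Then $c_k=\sum_je(jk/N)\sigma_j$, and Lemma~\ref{product} gives
\begin{equation}\label{cest}
\Bigl\|\conv_{k\in S}c_k\Bigr\|\leq3^N\epsilon_1^{\#S}\qquad\text{for all }S\subseteq\{0,\dots,N-1\}\,.
\end{equation}

\textbf{Step 4: the pure point factors.} Split $\{0,\dots,N-1\}$ into $N/n$ blocks of $n$ consecutive integers. We claim that, if $S$ lies in one block and $\#S>q$, then
\begin{equation}\label{pest}
\Bigl\|\conv_{k\in S}p_k\Bigr\|\leq2nA^n\epsilon\leq\epsilon_1^{\,n}\,.
\end{equation}
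Let $k_0$ be the first element of the block, and let $p_k'$ be the image of $e_{k\eta}\mu_F$ under $r$. Since $j(x)/N=\eta(x-r(x))$, we have $p_k=e_{-k\eta}\,p_k'$. For $k\in S$ and large $N$, we have $|e_{-k\eta}-e_{-k_0\eta}|\leq3\pi n/N\leq\epsilon$ on $J$. Replace the factors $p_k$ by $e_{-k_0\eta}p_k'$, one at a time. As multiplication by a character is an isometric automorphism of $M(\RR)$, we obtain
\begin{displaymath}
\Bigl\|\conv_{k\in S}p_k\Bigr\|\leq\Bigl\|\conv_{k\in S}p_k'\Bigr\|+nA^n\epsilon\,.
\end{displaymath}

By \eqref{near}, the measure $\conv_{k\in S}p_k'$ is concentrated on an interval of length $2n\epsilon h<h$. So it has the same norm as its image in $\RR/h\ZZ$. Since $r(x)\equiv x\bmod h$, this is also the image of $\conv_{k\in S}e_{k\eta}\mu_F$. The latter measure is within $nA^n\epsilon$ of
\begin{displaymath}
\rho=\conv_{k\in S}e_{k\eta}\mu_{\pp}\,,\qquad\text{for which}\qquad\widehat\rho(t)=\prod_{k\in S}\widehat{\mu_{\pp}}(t+k\eta)\,.
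\end{displaymath}
As $\#S>q$, the product vanishes for every $t\in\eta\ZZ$. In particular it vanishes on $h^{-1}\ZZ$, so the image of $\rho$ in $\RR/h\ZZ$ is zero. This proves \eqref{pest}.

\textbf{Step 5: $\tau$ nearly lives on $[0,b]$.} Expand $\tau$ into the $4^N$ terms
\begin{displaymath}
\pm\Bigl(\conv_{k\in P}p_k\Bigr)*\Bigl(\conv_{k\in Y}c_k\Bigr)*\Bigl(\conv_{k\in Z}z_k\Bigr)\,,
\end{displaymath}
where $P,Y,Z$ are disjoint. Call a block heavy if it contains more than $q$ elements of $P$, and put
\begin{displaymath}
s=\#Y+\#Z+n\cdot\#\{\text{heavy blocks}\}\,.
\end{displaymath}
By \eqref{cest} and \eqref{pest}, the term has norm at most $(3A)^N\epsilon_1^{\,s}$.

At most $qN/n$ of its factors are $p_k$'s from blocks which are not heavy. By \eqref{near}, each of these lives on $[0,(1+\epsilon)h]$. There are at most $s$ other factors, and each lives on $[0,3h/2]$. So, by \eqref{delta}, every term with $s\leq\delta N$ lives on $[0,b]$. Let $\tau'$ be the sum of these terms, and $\tau''=\tau-\tau'$. Then
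\begin{equation}\label{tau}
\tau'\in M([0,b])\,,\qquad\|\tau''\|\leq(12A\epsilon_1^{\,\delta})^N\,.
\end{equation}

\textbf{Step 6: division by $\tau$.} Since each $\alpha_k$ lives on $[h/2,\infty)$, the series
\begin{displaymath}
G=\sum_{l_0,\dots,l_{N-1}\geq0}\alpha_0^{*l_0}*\dots*\alpha_{N-1}^{*l_{N-1}}
\end{displaymath}
is locally finite. It defines a Radon measure on $[0,\infty)$ with $G*\tau=\delta_0$. For $0<d\leq L$, let $G_d$ be the restriction of $G$ to $[0,d)$. Only terms with $\sum l_k\leq M:=2L\eta N$ contribute to $G_d$. There are at most $2^{N+M}$ of them, each of norm at most $A^M$. Hence $\|G_d\|\leq B^N$. Define
\begin{displaymath}
\nu=\delta_0-G_d*\tau=(G-G_d)*\tau\,.
\end{displaymath}
The first expression gives $\widehat\nu=1$ on $\Lambda$ and $\|\nu\|\leq C_1:=1+B^N(1+A)^N$. The second shows that $\nu$ lives on $[d,\infty)$. On $(d+b,\infty)$, both $\delta_0$ and $G_d*\tau'$ vanish. So \eqref{tau} and \eqref{eps} give
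\begin{displaymath}
|\nu|\bigl(\RR\setminus[d,d+b]\bigr)\leq\|G_d\|\,\|\tau''\|\leq(12AB\epsilon_1^{\,\delta})^N\leq2^{-N}\,.
\end{displaymath}
This is at most $\kappa$ for large $N$. Neither $N$ nor $C_1$ depends on $d$. If $\mu$ and $\beta$ are pure point, then so is every measure in the construction.
\end{proof}

\section{On the critical length of a coherent set}

We now combine the two bounds.

\begin{theorem}[\textbf{The critical length}]\label{main}
Let $\Lambda\subset\RR$ be coherent, and let $r_0$ be as in Lemma~\ref{thick}. Then
\begin{displaymath}
\ell(\Lambda)=d_h(\Lambda)=\frac{w(\Lambda+[0,\eta])}{\eta}\qquad\text{for all }0<\eta\leq r_0\,.
\end{displaymath}
\end{theorem}
\begin{proof}
Put $X=\Lambda+[0,\eta]$. Proposition~\ref{lower} gives $w(X)/\eta\leq d_h(\Lambda)\leq\ell(\Lambda)$. It remains to show that $[0,b]$ is associated with $\Lambda$ whenever $b>w(X)/\eta$.

Choose $c$ with $w(X)<c<b\eta$. By Lemma~\ref{hull}, there is $\mu$ with $\widehat\mu=1$ on $X$ such that $Q=\supp\mu^\flat$ has $m(Q)<c$. By Lemma~\ref{visits}(i), there is $\eta'\in(c/b,\eta]$ with $D^+(Q\cap\eta'\ZZ)\leq c/\eta'<b$. Let $\beta$ be as in Lemma~\ref{thick}(i). For each $\lambda\in\Lambda$, the interval $\lambda+[0,\eta']$ contains a point $t\in\eta'\ZZ$, and there $\widehat\mu(t)=1$ and $\widehat\beta(t)=t-\lambda$. Thus $\eta',b,\mu,\beta$ satisfy the hypotheses of Lemma~\ref{sweep}.

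Take an associated set $K\subset[-L,0)$, with constant $C$, and apply Lemma~\ref{sweep} with $\kappa=1/(2C)$. For $x\in K$, let $\nu$ be the measure corresponding to $d=-x$. Then every $f\in\cT_\Lambda$ satisfies
\begin{displaymath}
|f(x)|=\Bigl|\int f(x+y)\dd\nu(y)\Bigr|\leq C_1\sup_{[0,b]}|f|+\frac{\|f\|_\infty}{2C}\,.
\end{displaymath}
Taking the supremum over $x\in K$, we obtain $\|f\|_\infty\leq2CC_1\sup_{[0,b]}|f|$.
\end{proof}

For sets of integers, the thickening can be removed from the formula.

\begin{theorem}\label{integers}
For every $E\subseteq\ZZ$ we have $\ell(E)=d_h(E)=w_\TT(E)$.
\end{theorem}
\begin{proof}
The interval $[0,1]$ is associated with $E$. By Theorem~\ref{main}, it suffices to show that $w(E+[0,\eta])=\eta\,w_\TT(E)$ for $0<\eta<1$.

Let $\mu\in M(\RR)$ have $\widehat\mu=1$ on $E+[0,\eta]$. The image $\mu_s$ of $e_s\mu$ in $\TT$ has the coefficients $\widehat\mu(n+s)$. They equal $1$ on $E$ when $s\in[0,\eta]$. By Wiener's theorem and dominated convergence,
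\begin{displaymath}
\sum_{x\in\RR}|\mu(\{x\})|^2=\int_0^1\sum_{x\in\TT}|\mu_s(\{x\})|^2\dd s\geq\eta\,w_\TT(E)\,.
\end{displaymath}

Conversely, let $\mu\in M(\TT)$ have $\widehat\mu=1$ on $E$, and let $0<2\epsilon<1-\eta$. Choose a Schwartz function $\varphi$ such that $1_{[0,\eta]}\leq\widehat\varphi\leq1_{[-\epsilon,\eta+\epsilon]}$. Let $\rho$ be the product of $\varphi$ and the periodic extension of $\mu$ to $\RR$. Then $\rho\in M(\RR)$ and $\widehat\rho(t)=\sum_n\widehat\mu(n)\widehat\varphi(t-n)$, where the summands have disjoint supports. So $\widehat\rho=1$ on $E+[0,\eta]$, and Wiener's theorem gives
\begin{displaymath}
\sum_{x\in\RR}|\rho(\{x\})|^2\leq(\eta+2\epsilon)\sum_{x\in\TT}|\mu(\{x\})|^2\,.\qedhere
\end{displaymath}
\end{proof}

\section{On the discrete harmonic density}

By the Hahn--Banach and open mapping theorems, a closed arc $I\subseteq\TT$ is associated with $E\subseteq\ZZ$ if and only if every measure on $\TT$ has the same coefficients on $E$ as some measure on $I$. We now restrict this condition to pure point measures.

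\begin{definition}
For $E\subseteq\ZZ$, let $\ell_{\rm d}(E)$ be the infimum of the lengths of the closed arcs $I\subseteq\TT$, the whole circle included, with the following property: every pure point measure on $\TT$ has the same coefficients on $E$ as some pure point measure on $I$.
\end{definition}

Thus $E$ has zero harmonic density when $\ell(E)=0$, and zero discrete harmonic density when $\ell_{\rm d}(E)=0$.

\begin{theorem}\label{discrete}
For every $E\subseteq\ZZ$ we have $\ell_{\rm d}(E)=m(\overline E)$.
\end{theorem}
\begin{proof}
Let $I$ have the property in the definition. By the open mapping theorem, there are pure point measures $\nu_x$ on $I$, with norms bounded uniformly in $x\in\TT$, such that $\widehat{\nu_x}(n)=e(nx)$ on $E$. By continuity,
\begin{displaymath}
\xi(x)=\sum_{y\in I}\nu_x(\{y\})\,\xi(y)\qquad(\xi\in\overline E)\,.
\end{displaymath}
As in \eqref{twist}, it follows that $I$ is associated with $E_\xi=\{k\in\ZZ:\xi+k\in\overline E\}$ for each $\xi\in b\ZZ$. So $D^+(E_\xi)\leq|I|$. Since $m(\overline E)=\int n^{-1}\#(E_\xi\cap[1,n])\dd m(\xi)$ for all $n$, Fatou's lemma gives $m(\overline E)\leq|I|$.

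For the converse, we may assume $m(\overline E)<1$. Let $m(\overline E)<b<1$. Choose $u\in A(b\ZZ)$ which equals $1$ on $\overline E$ and whose support $Q$ has $m(Q)<b$. There is a pure point measure $\mu$ on $[0,1)$ with $\widehat\mu=u$ on $\ZZ$. By Lemma~\ref{visits}(ii), the hypotheses of Lemma~\ref{sweep} hold with $\Lambda=E$, $\eta=1$ and $\beta=0$.

Apply that lemma with $L=1$ and $\kappa=1/2$. For $x\in[-1,0)$ and $d=-x$, the pure point measure $\delta_x*\nu$ has the coefficients $e(nx)$ on $E$. Its norm is at most $C_1$, and its mass outside $[0,b]$ is at most $1/2$. Pass to $\TT$ and sum over atoms. We find that every pure point $\rho\in M(\TT)$ has the same coefficients on $E$ as a sum $\rho'+\rho''$ of pure point measures with
\begin{displaymath}
\rho'\in M([0,b])\,,\qquad\|\rho'\|\leq C_1\|\rho\|\,,\qquad\|\rho''\|\leq\|\rho\|/2\,.
\end{displaymath}
We repeat this with $\rho''$, and so on. The sum of the resulting measures on $[0,b]$ has the same coefficients on $E$ as $\rho$. Hence $\ell_{\rm d}(E)\leq b$.
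\end{proof}

\section{A Bohr dense set of zero harmonic density}

Katznelson \cite{Kat} constructed a continuous measure whose coefficients are close to $1$ on a Bohr dense set; see also \cite{Sae,Gri1}. To apply Theorem~\ref{integers} we need them to be exactly $1$. We use Hamming spheres in products of cyclic groups, an idea familiar from \cite{Gri1,Gri2}.

Write $\|\theta\|$ for the distance from $\theta$ to $0$ in $\TT$. For $j\geq2$, call $S\subseteq\ZZ$ \textbf{$j$-dense} if it meets the set
\begin{displaymath}
B(t,\alpha)=\{n\in\ZZ:\|(n-t)\alpha_i\|<1/j\text{ for }1\leq i\leq j\}
\end{displaymath}
for all $\alpha\in\TT^j$ and all integers $|t|\leq j$. As $\TT^j$ is compact, a $j$-dense set has a finite $j$-dense subset. A set which is $j$-dense for all $j$ is dense in $b\ZZ$.

\begin{lemma}\label{sphere}
For each $j\geq2$ there are $k\geq1$ and $\gamma>0$ with the following property. Let $a\in\ZZ$, $L\geq1$ and $d>k$, and let $p_1,\dots,p_d$ be distinct primes larger than $k(2L+1)/\gamma$. Let $S$ be the set of all $n\in\ZZ$ for which there is $\Theta\subset\{1,\dots,d\}$ with $\#\Theta=k$ and
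\begin{displaymath}
n\in a+p_i\ZZ\quad(i\notin\Theta)\,,\qquad n\notin[-L,L]+p_i\ZZ\quad(i\in\Theta)\,.
\end{displaymath}
Then $S$ is $j$-dense.
\end{lemma}
\begin{proof}
On $\TT^j$ consider the trigonometric polynomial
\begin{displaymath}
\Phi(\theta)=\prod_{i=1}^j\cos^{2M}(\pi\theta_i)-\cos^{2M}(\pi/j)=\sum_{u\in\ZZ^j}b_u\,e(u\cdot\theta)\,.
\end{displaymath}
The product has mean at least $(2M+1)^{-j}$. So we can fix $M$ with $\gamma:=b_0>0$. Then all $b_u\geq0$, and at most $k:=(2M+1)^j$ of them are nonzero. Also $\Phi\leq1$, and $\Phi(\theta)\leq0$ if $\|\theta_i\|\geq1/j$ for some $i$. Hence $\Phi((n-t)\alpha)\leq1_{B(t,\alpha)}(n)$.

Fix $t$ and $\alpha$. Whenever $b_u\neq0$ and $u\cdot\alpha$ is a nonzero element of $\TT$ whose order divides $p_1\cdots p_d$, select an index $i$ such that $p_i$ divides this order. Let $\Theta$ be a set of $k$ indices containing all the selected ones, and put $p=\prod_{i\notin\Theta}p_i$. If $b_u\neq0$ and $p\,u\cdot\alpha=0$, then $u\cdot\alpha=0$. So the mean of $\Phi((n-t)\alpha)$ over $n\in a+p\ZZ$ is $\sum_{u\cdot\alpha=0}b_u\geq\gamma$.

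Thus $B(t,\alpha)$ has lower relative density at least $\gamma$ in $a+p\ZZ$. By the Chinese remainder theorem, the union of the sets $[-L,L]+p_i\ZZ$, $i\in\Theta$, has relative density at most $k(2L+1)/\min_ip_i<\gamma$ in $a+p\ZZ$. Hence $B(t,\alpha)$ meets $S$.
\end{proof}

\begin{theorem}\label{dense}
There is a continuous measure $\sigma\in M(\TT)$ such that $E=\{n:\widehat\sigma(n)=1\}$ is dense in $b\ZZ$. This set satisfies $\ell(E)=0$ and $\ell_{\rm d}(E)=1$.
\end{theorem}
\begin{proof}
We construct measures $\rho_j$ carried by finitely many rational points, increasing integers $N_j$, and increasing sets $F_j\subseteq[-N_j,N_j]\cap\ZZ$ with $0\in F_j$ and $\widehat{\rho_j}=1$ on $F_j$. We start with $\rho_1=\delta_0$, $N_1=1$ and $F_1=\{0\}$.

Let $j\geq2$, and assume that step $j-1$ is done. Take $k,\gamma$ from Lemma~\ref{sphere}. Since $\widehat{\rho_{j-1}}$ is periodic and equals $1$ at $0$, there is $a>N_{j-1}$ with $\widehat{\rho_{j-1}}(a)=1$. Let $V$ be a de la Vall\'ee Poussin kernel with $\widehat V=1$ on $[-a,a]$ and with $\|V\|_1$ close to $1$. Denote its degree by $L_j\geq a$. For a large $d$, put
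\begin{displaymath}
P=V*\rho_{j-1}+\frac{k}{d-k}\,e_{-a}\,.
\end{displaymath}
Then $\widehat P=\widehat{\rho_{j-1}}$ on $[-N_{j-1},N_{j-1}]$, $\widehat P(a)=d/(d-k)$, and $\widehat P$ vanishes outside $[-L_j,L_j]$. We choose $V$ and $d$ so that $\|P\|_1<\|\rho_{j-1}\|+2^{-j}$.

Let $m_p$ be the uniform probability measure on $p^{-1}\ZZ/\ZZ$. We have
\begin{displaymath}
\widehat{Pm_p}(n)=\sum_{l\equiv n\bmod p}\widehat P(l)\,,\qquad\lim_{p\to\infty}\|Pm_p\|=\|P\|_1\,.
\end{displaymath}
Choose distinct primes $p_1,\dots,p_d$, larger than $(j+1)L_j$ and than $k(2L_j+1)/\gamma$, and so large that
\begin{displaymath}
\rho_j=\frac1d\sum_{i=1}^dPm_{p_i}
\end{displaymath}
has norm at most $\|\rho_{j-1}\|+2^{-j}$. Then $\widehat{\rho_j}=\widehat P$ on $[-jL_j,jL_j]$.

Let $S$ be the set from Lemma~\ref{sphere}, with $L=L_j$. For $n\in S$, the number $\widehat{Pm_{p_i}}(n)$ equals $d/(d-k)$ for $d-k$ indices $i$, and is zero for the others. So $\widehat{\rho_j}=1$ on $S$. Let $F_j$ be the union of $F_{j-1}$ and a finite $j$-dense subset of $S$. Choose $N_j\geq jL_j$ with $F_j\subseteq[-N_j,N_j]$. This completes step $j$.

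The measures $\rho_j$ are bounded in norm, and each Fourier coefficient is eventually constant. So they converge weak$^*$ to a measure $\sigma$ with $\widehat\sigma=\widehat{\rho_j}$ on $[-N_j,N_j]$ for all $j$. Then $E\supseteq\bigcup_jF_j$ is dense in $b\ZZ$. Moreover, $\widehat\sigma(n)=0$ for $L_j<|n|\leq jL_j$. Hence the averages of $|\widehat\sigma|^2$ over $[-jL_j,jL_j]$ tend to $0$, and $\sigma$ is continuous by Wiener's theorem. The last claim follows from Theorems~\ref{integers} and~\ref{discrete}.
\end{proof}

\section{Applications}

The following theorem puts our results side by side.

\begin{theorem}\label{summary}
Let $\Lambda\subseteq\RR$ and $E\subseteq\ZZ$.
\begin{itemize}
\item[(i)] If a compact set $K$ is associated with $\Lambda$, then so is every interval of length greater than $|K|$.
\item[(ii)] $D^+(E)\leq\ell(E)=d_h(E)=w_\TT(E)\leq\ell_{\rm d}(E)=m(\overline E)$.
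\item[(iii)] $E$ has zero harmonic density if and only if $w_\TT(E)=0$. It has zero discrete harmonic density if and only if $m(\overline E)=0$.
\item[(iv)] There is a set of zero harmonic density which is dense in $b\ZZ$, and hence does not have zero discrete harmonic density.
\end{itemize}
\end{theorem}
\begin{proof}
Only the inequality $w_\TT(E)\leq m(\overline E)$ has not been stated yet. It follows by taking the pure point measures which correspond to functions $u\in A(b\ZZ)$ with $1_{\overline E}\leq u\leq1_U$, for open sets $U\supseteq\overline E$.
\end{proof}

We turn to some consequences.

\begin{corollary}
If $\Lambda_1\cup\Lambda_2$ is coherent, then $\ell(\Lambda_1\cup\Lambda_2)\leq\ell(\Lambda_1)+\ell(\Lambda_2)$. Likewise, $\ell_{\rm d}$ is subadditive on subsets of $\ZZ$. In particular, both the sets of integers of zero harmonic density and those of zero discrete harmonic density are closed under finite unions.
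\end{corollary}
\begin{proof}
By Lemma~\ref{hull}(i) and (iii), $w$ is subadditive. Now apply Theorems~\ref{main} and~\ref{discrete}.
\end{proof}

Let $C_E$ be the space of continuous functions on $\TT$ which are uniform limits of elements of $\cT_E$.

\begin{corollary}
Let $f\sim\sum_{n\in E}c_ne_n$ be a distribution on $\TT$, and let $U$ be an open arc of length greater than $w_\TT(E)$. If $f$ is bounded on $U$, then it is bounded on $\TT$. If $f$ is continuous on $U$, then it is continuous on $\TT$.
\end{corollary}
\begin{proof}
By Theorem~\ref{integers}, some closed arc $I\subset U$ is associated with $E$, and the corresponding inequality extends to $C_E$. Let $\varphi_k$ be a smooth nonnegative approximate identity with shrinking supports. Then $f*\varphi_k\in C_E$. In the first case this sequence is uniformly bounded on $I$ for large $k$, and in the second it is uniformly Cauchy on $I$. So the same is true on $\TT$.
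\end{proof}

The link between small associated sets and the absence of $c_0$ is the subject of \cite{De87}, and we claim no novelty for the construction of peak functions below. The role of Theorem~\ref{main} is to give a conclusion about every interval.

\begin{corollary}\label{c0}
If $C_E$ has no subspace isomorphic to $c_0$, then $E$ is associated with every interval of positive length.
\end{corollary}
\begin{proof}
Assume $\ell=\ell(E)>0$. We claim that, for each compact $K\subseteq[0,1]$ with $|K|<\ell$ and each $\epsilon>0$, some $f\in\cT_E$ has $\|f\|_\infty=1$ and $\sup_K|f|+\int_0^1|f|<\epsilon$. Otherwise
\begin{displaymath}
\|f\|_\infty\leq\epsilon^{-1}\Bigl(\sup_K|f|+\int_0^1|f|\Bigr)\qquad(f\in\cT_E)\,.
\end{displaymath}
By the Hahn--Banach theorem, each point evaluation on $\cT_E$ is then given by a measure on $K$ of norm at most $\epsilon^{-1}$ plus an absolutely continuous measure. Proposition~\ref{lower} and Theorem~\ref{main} give $\ell\leq|K|$, a contradiction.

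Put $K_0=\{0\}$. Using the claim, choose inductively $f_j\in\cT_E$, $j\geq1$, with $\|f_j\|_\infty=1$, such that the set $K_j=\{x\in[0,1]:|f_j(x)|\geq2^{-j-2}\}$ is disjoint from $K_0\cup\dots\cup K_{j-1}$ and has measure at most $2^{-j-1}\ell$. Each point lies in at most one $K_j$. Hence all finite sums satisfy
\begin{displaymath}
\tfrac34\max_j|a_j|\leq\Bigl\|\sum_ja_jf_j\Bigr\|_\infty\leq\tfrac54\max_j|a_j|\,,
\end{displaymath}
and $C_E$ contains $c_0$.
\end{proof}

\begin{remark}
For a Sidon set, $C_E$ is isomorphic to a space $\ell^1(E)$, so Corollary~\ref{c0} contains the theorem of \cite{De72} for $\ZZ$. It also applies to all Rosenthal sets, since for these $C_E$ does not contain $c_0$ \cite[Prop.~1.7]{LQR}.
\end{remark}

\begin{remark}
Theorem~\ref{summary}(ii) is easy to apply. Reduction modulo integers shows that the Bohr closures of the squares and of the primes are null sets, so $\ell=\ell_{\rm d}=0$ for both. The squarefree integers have density $6/\pi^2$ and a Bohr closure of measure at most $6/\pi^2$, so $\ell=\ell_{\rm d}=6/\pi^2$.

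At the other extreme, assume that the averages of $e(nx)$ over $n\in E\cap[1,N]$ tend to $0$ for every nonzero $x\in\TT$. Then $\widehat\mu=1$ on $E$ forces $\mu(\{0\})=1$, and so $\ell(E)=1$. Such sets can be $p$-Sidon for all $p>1$ and $\Lambda(q)$ for all $q<\infty$ \cite[Thm.~2.2]{LQR}.
\end{remark}

\begin{remark}
Nothing can be said in general at the critical length itself. An interval of length $\ell(\ZZ)=1$ is associated with $\ZZ$, while an interval of length $\ell(\{0,1\})=0$ is not associated with $\{0,1\}$. Our proof of the upper bound uses the order of the line, and we do not treat higher dimensions.
\end{remark}

\end{document}
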